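# Sharp Fano inequalities for maximal correlation and principal inertia components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calmon, Makhdoumi, Médard, Varia, Christiansen and Duffy bounded the probability of guessing $X$ from $Y$ in terms of the law of $X$ and the principal inertia components of $(X,Y)$. Under a maximal correlation constraint, we determine the best possible bound exactly, for every prior. For an arbitrary prior and an arbitrary spectrum, we determine the best possible guessing advantage up to universal constants. On an alphabet of size $m$, the earlier bound can overestimate this advantage by a factor of order $\sqrt m$.

## 1. The problem and previous results

All random variables take finitely many values. Let $m\ge2$, and let $X$ have law $p$ on $[m]$, with $p_1\ge\dots\ge p_m>0$. The probability of correctly guessing $X$ from $Y$ is
$$P_c(X|Y)=1-P_e(X|Y)=\mathbb E\max_j\Pr(X=j\mid Y).$$

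The *principal inertia components* (PICs) $\lambda_1(X;Y)\ge\lambda_2(X;Y)\ge\cdots$ are the squared singular values of the matrix $p_{X,Y}(x,y)/\sqrt{p_X(x)p_Y(y)}$, with the trivial singular value $1$ removed and zeros appended. The maximal correlation is $\rho_m(X;Y)=\sqrt{\lambda_1(X;Y)}$.

A *spectrum* is a vector $\lambda$ with $1\ge\lambda_1\ge\dots\ge\lambda_{m-1}\ge0$. The best possible Fano-type bound in terms of $p$ and $\lambda$ is
$$V(p,\lambda)=\sup\{P_c(X|Y):\ X\sim p,\ \lambda_k(X;Y)\le\lambda_k\text{ for all }k\}.$$
The largest advantage over a blind guess is $V(p,\lambda)-p_1$. The flat spectrum $\lambda=\rho^2\mathbf 1$ corresponds to the constraint $\rho_m(X;Y)\le\rho$.

The main estimation theorem of Calmon et al. [1, Theorem 6], which first appeared in [2], is as follows. Put $\lambda_m=0$, $k^*=\max\{k:p_k\ge\|p\|^2\}$ and
$$\Lambda=\sum_{i\le k^*}\lambda_ip_i+\sum_{i>k^*}\lambda_{i-1}p_i-\lambda_{k^*}\|p\|^2,$$
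where $\|\cdot\|$ is the Euclidean norm. Then
$$V(p,\lambda)\le B(p,\lambda):=\min_{0\le\beta\le p_2}\Big\{\beta+\sqrt{\Lambda+\|(p-\beta)^+\|^2}\Big\}.\tag{1}$$
They deduce that the advantage in guessing an $M$-valued function of $X$ is at most $\rho_m\sqrt{1-1/M}$ [1, Theorem 9].

The binary case goes back to Witsenhausen [3]. For uniform $p$, (1) becomes
$$V\le\frac1m+\frac1m\sqrt{(m-1)\textstyle\sum_k\lambda_k},$$
a $\chi^2$ bound of the type studied by Guntuboyina [4]. Later work on secrecy and privacy [5, 6] uses or quotes consequences of (1). The recent paper [7] treats a different question, the correlation between quantized functions. To my knowledge, (1) is the best previously known bound for general $p$ and $\lambda$.

## 2. New results

For a probability vector $q$ on $[m]$, let $D_q=\operatorname{diag}(q)$ and $C_q=D_q-qq^T$. Write $\sigma_k$ for the $k$-th largest singular value, and define
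$$U(p,\lambda)=\max_q\Big\{p\cdot q+\sum_{k=1}^{m-1}\sqrt{\lambda_k}\;\sigma_k\big(C_p^{1/2}C_q^{1/2}\big)\Big\}.$$
Maxima over $q$ always range over probability vectors.

**Theorem 1 (exact bound).**

(a) For all $p$ and $\lambda$, we have $V(p,\lambda)\le U(p,\lambda)\le B(p,\lambda)$.

(b) For every $p$ and every $\rho\in[0,1]$,
$$\boxed{\ \max_{X\sim p,\ \rho_m(X;Y)\le\rho}P_c(X|Y)=\max_q\Big\{p\cdot q+\rho\operatorname{tr}\big(C_p^{1/2}C_qC_p^{1/2}\big)^{1/2}\Big\}.\ }\tag{2}$$
For $0<\rho<1$, the objective on the right is strictly concave. The left side is then attained by an entrywise positive $m\times m$ joint law whose $m-1$ PICs all equal $\rho^2$.

(c) For every $p$ and $0<\rho<1$, we have $V(p,\lambda)=U(p,\lambda)$ for all spectra $\lambda$ in a neighbourhood of $\rho^2\mathbf 1$.

(d) If $m\ge3$, $0<\rho<1$ and $p$ is not uniform, then $V(p,\rho^2\mathbf 1)<B(p,\rho^2\mathbf 1)$.

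The second theorem covers every spectrum. Put
$$\Delta=p_1-p_2,\qquad \eta=\frac{\lambda_1(1-p_1)}{p_1+\lambda_1(1-p_1)},\qquad G(t)=\sum_{j=2}^m p_j\min\Big\{1,\frac{\lambda_{j-1}}{t+p_2-p_j}\Big\},$$
and
$$\Psi(p,\lambda)=\inf_{t>0}\big\{\eta t+(t-\Delta)^++G(t)\big\}.$$

**Theorem 2 (optimal order for all priors and spectra).** For all $m$, $p$ and $\lambda$,
$$\boxed{\ \tfrac1{32}\,\Psi(p,\lambda)\le V(p,\lambda)-p_1\le 9\,\Psi(p,\lambda).\ }$$

Section 7 shows that $B-p_1$ can exceed $V-p_1$ by a factor of order $\sqrt m$, even for flat spectra. The constants in Theorem 2 are not optimized, and I do not obtain an exact formula for every spectrum.

**Ideas used from elsewhere.** Maximizing $\mathbb E\max_jW_j$ over *unconstrained* random vectors $W$ with given mean and covariance is the cross moment model of discrete choice [8]. Ahipaşaoğlu, Li and Natarajan [9] expressed its value by a formula of the same form as the right side of (2). In our problem $W$ is a posterior distribution, so it must be nonnegative. This constraint can change the order of the answer (Example 1). The main new step in Theorem 1 is to prove that for flat spectra it costs nothing, whatever the prior. The main new tool in Theorem 2 is a maximal inequality that exploits nonnegativity (Lemma 5).

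## 3. Proof of Theorem 1(a)

Let $E_0=\mathbf 1^\perp\subset\mathbb R^m$. We identify operators on $E_0$ with matrices whose row and column sums vanish. If $q>0$, then $C_q$ is positive definite on $E_0$.

Let $Z$ have law $q$ on $[m]$, and let $P$ be the joint law of $(X,Z)$. For $x,y\in\mathbb R^m$,
$$x^T(P-pq^T)y=\operatorname{Cov}(x_X,y_Z),\qquad \operatorname{Var}x_X=\|C_p^{1/2}x\|^2,\qquad \operatorname{Var}y_Z=\|C_q^{1/2}y\|^2.$$
Hence
$$P=P(q,R):=pq^T+C_p^{1/2}RC_q^{1/2}\tag{3}$$
for an operator $R$ on $E_0$ with singular values $\sqrt{\lambda_k(X;Z)}$. Conversely, if a matrix $P(q,R)$ is entrywise positive, it is a joint law with marginals $p$ and $q$, and its PICs are the $\sigma_k(R)^2$.

Take $Z$ to be an optimal guess of $X$ from $Y$. The data processing inequality [1, Theorem 3] gives $\lambda_k(X;Z)\le\lambda_k(X;Y)\le\lambda_k$. Since $P_c(X|Y)=\operatorname{tr}P$, von Neumann's trace inequality gives $V\le U$.

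Now let $\mu_k(p)$ be the $k$-th largest eigenvalue of $C_p$. We have $\sum_k\mu_k(p)=1-\|p\|^2$, and interlacing gives $p_{k+1}\le\mu_k(p)\le p_k$. Therefore
$$\sum_k\lambda_k\mu_k(p)\le\lambda_{k^*}(1-\|p\|^2)+\sum_{k<k^*}(\lambda_k-\lambda_{k^*})p_k+\sum_{k^*\le k<m}(\lambda_k-\lambda_{k^*})p_{k+1}=\Lambda .$$
The singular values of a product are weakly majorized by the products of the singular values. With Cauchy–Schwarz, this gives
$$\sum_k\sqrt{\lambda_k}\,\sigma_k(C_p^{1/2}C_q^{1/2})\le\sum_k\sqrt{\lambda_k\mu_k(p)\mu_k(q)}\le\sqrt{\Lambda(1-\|q\|^2)}.\tag{4}$$
Finally, $p\cdot q\le\beta+\|(p-\beta)^+\|\,\|q\|$ for every $\beta$. Another application of Cauchy–Schwarz gives, as in [1],
$$p\cdot q+\sqrt{\Lambda(1-\|q\|^2)}\le B(p,\lambda)\quad\text{for every }q.\tag{5}$$
Thus $U\le B$. ∎

## 4. Proof of Theorem 1(b)–(d)

Fix $0<\rho<1$. In Sections 4.1 and 4.2, $p$ is any positive probability vector, not necessarily sorted.

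### 4.1 The candidate joint law

Put $M_q=C_p^{1/2}C_qC_p^{1/2}$, $F(q)=\operatorname{tr}M_q^{1/2}$ and $\Phi(q)=p\cdot q+\rho F(q)$.

**Lemma 3.** The function $\Phi$ is strictly concave. Its unique maximizer is entrywise positive and depends continuously on $p$.

*Proof.* Let $q\ne q'$, $0<\theta<1$ and $q_\theta=(1-\theta)q+\theta q'$. Then
$$M_{q_\theta}=(1-\theta)M_q+\theta M_{q'}+\theta(1-\theta)zz^T,\qquad z=C_p^{1/2}(q-q')\ne0.$$
The map $M\mapsto\operatorname{tr}M^{1/2}$ is concave and strictly increasing on positive semidefinite matrices. So $\Phi$ is strictly concave.

If $q$ has a zero entry, then $M_q$ is singular on $E_0$. Take $q'=p$. We have $M_p\succeq\varepsilon^2I$ on $E_0$ for some $\varepsilon>0$, so
$$F(q_\theta)\ge\sqrt{1-\theta}\,F(q)+\varepsilon\sqrt\theta .$$
Thus $\Phi(q_\theta)>\Phi(q)$ for small $\theta$, and $q$ is not the maximizer. Continuity follows from uniqueness, compactness and the joint continuity of $\Phi$ in $(p,q)$. ∎

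From now on $q$ is this maximizer. On $E_0$, define the positive definite operator
$$S=\rho\,C_p^{1/2}M_q^{-1/2}C_p^{1/2}.$$
This is the usual optimal linear map between two covariance matrices [10]. It satisfies
$$SC_qS=\rho^2C_p,\qquad \operatorname{tr}(SC_q)=\rho F(q).$$
Our candidate is
$$P^*=pq^T+SC_q.$$
It has the form (3) with $R=C_p^{-1/2}SC_q^{1/2}$, and $RR^T=\rho^2I$ on $E_0$. Its trace is $\Phi(q)$. It remains to show that $P^*$ is entrywise positive.

Along the simplex, $\rho\,dF=\frac12\operatorname{tr}(S\,dC_q)$. The first-order condition at $q$ is therefore
$$p_j+\tfrac12S_{jj}-(Sq)_j=\frac{2+\operatorname{tr}S}{2m}\qquad(j\in[m]),\tag{6}$$
where the constant is found by summing over $j$. Define
$$c=\frac{2+\operatorname{tr}S}{m+1},\qquad T=S+\frac cm\mathbf 1\mathbf 1^T,\qquad u=Tq,\qquad b=p-u.$$
The matrix $T$ is positive definite on $\mathbb R^m$, with $T\mathbf 1=c\mathbf 1$. In particular $\sum_ju_j=c$. Condition (6) becomes
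$$2b_j=c-T_{jj}=\sum_{k\ne j}T_{jk}.\tag{7}$$
Since $TC_q=SC_q$, we also have
$$P^*_{ij}=(b_i+T_{ij})\,q_j,\qquad TD_qT=\rho^2C_p+uu^T.\tag{8}$$
By (7) and (8), it suffices to show that $T$ is entrywise positive.

### 4.2 Positivity

Define
$$v_j=\frac{u_j}{p_j},\qquad \nu=\frac{\rho^2+\sum_jp_jv_j^2}{2c},\qquad h_j=\frac{v_j-\nu}{c},\qquad N=D_p^{-1}-h\mathbf 1^T-\mathbf 1h^T.$$
These definitions give $h\cdot u=\nu-\rho^2/c$ and $C_ph=u/c-p$. Consequently
$$Nu=\frac{\rho^2}{c}\mathbf 1,\qquad NC_p=I-\frac1c\mathbf 1u^T,$$
and so $N(\rho^2C_p+uu^T)=\rho^2I$. By (8), $N$ is positive definite and
$$TNT=\rho^2D_q^{-1}.\tag{9}$$
Equivalently, $D_q^{1/2}TD_q^{1/2}=\rho\,(D_q^{-1/2}ND_q^{-1/2})^{-1/2}$. The identity $A^{-1/2}=\frac2\pi\int_0^\infty(A+s^2I)^{-1}ds$ now yields
$$T=\frac{2\rho}{\pi}\int_0^\infty\Gamma(s)\,ds,\qquad \Gamma(s)=(N+s^2D_q)^{-1}.\tag{10}$$

A positive definite matrix $A$ with nonpositive off-diagonal entries has an entrywise nonnegative inverse. If the off-diagonal entries are negative, the inverse is entrywise positive. Both facts follow from the expansion $A^{-1}=\kappa^{-1}\sum_{n\ge0}(I-A/\kappa)^n$ with $\kappa$ large. The off-diagonal entries of $N+s^2D_q$ are $-(h_i+h_j)$. So it suffices to prove that $h>0$.

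**Lemma 4.** If every entry of $h$ is nonnegative, then every entry of $h$ is positive.

*Proof.* Let $H=\sum_jh_j\ge0$. Note that $b_j=p_j(1-\nu-ch_j)$.

*Step 1: an upper bound on $H$.* By (9), $TNT$ is diagonal, so the sum of its entries equals its trace. Using $T\mathbf 1=c\mathbf 1$, this says
$$c^2\Big(\sum_j\frac1{p_j}-2mH\Big)=\sum_j\frac{(T^2)_{jj}}{p_j}-2c^2H.$$
By (7),
$$c^2-(T^2)_{jj}=4cb_j-\big((cI-T)^2\big)_{jj}.$$
Moreover $T\ne cI$. Otherwise (7) would give $b=0$, hence $c=1$ and $q=p$, and then (8) would force $\rho=1$. So the diagonal entries of $(cI-T)^2$ are nonnegative and not all zero. Therefore
$$2c^2(m-1)H=\sum_j\frac{c^2-(T^2)_{jj}}{p_j}<4c\sum_j\frac{b_j}{p_j}=4c\big(m(1-\nu)-cH\big).$$
This rearranges to $(m+1)cH<2m(1-\nu)$. Since $H\ge0$,
$$cH<2(1-\nu).\tag{11}$$

*Step 2: a zero entry contradicts this bound.* Suppose $h_j=0$. For $k\ne j$, the $(j,k)$ entry of $(N+s^2D_q)\Gamma=I$ reads
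$$(p_j^{-1}+s^2q_j)\,\Gamma_{jk}=(\Gamma h)_k.$$
Since $h\ge0$, the matrix $\Gamma$ is entrywise nonnegative. Hence $\Gamma_{jk}\le p_j(\Gamma h)_k$. Integrating as in (10) gives $T_{jk}\le p_j(Th)_k$, and also $Th\ge0$. By (7),
$$2p_j(1-\nu)=2b_j=\sum_{k\ne j}T_{jk}\le p_j\,\mathbf 1^TTh=p_j\,cH.$$
This contradicts (11). ∎

By Lemma 3, $h$ is a continuous function of $p$ on the open simplex. The set $\{p:h>0\}$ is open, and by Lemma 4 it is also relatively closed.

This set contains the uniform distribution. Indeed, for uniform $p$, symmetry and uniqueness give $q=p$, and then $S=\rho I$ on $E_0$. Thus
$$c=\frac{2+(m-1)\rho}{m+1}>\rho,\qquad v_j=c,\qquad h_j=\frac{c^2-\rho^2}{2c^2}>0.$$
The open simplex is connected, so $h>0$ for every $p$. Hence $T$ and $P^*$ are entrywise positive.

### 4.3 Conclusion

*Part (b).* For $0<\rho<1$, the matrix $P^*$ is a joint law with first marginal $p$, all PICs equal to $\rho^2$, and trace $\Phi(q)=U(p,\rho^2\mathbf 1)$. Together with (a), this proves (2). At $\rho=0$ both sides equal $p_1$. At $\rho=1$ the left side is $1$, and the right side is at least $1$ by (a) and at most $1$ by continuity in $\rho$.

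*Part (c).* Equality is attainable in von Neumann's inequality. So $U(p,\lambda)$ is the maximum of $\operatorname{tr}P(q,R)$ over all $q$ and all $R$ with singular values $\sqrt{\lambda_k}$.

At $\lambda=\rho^2\mathbf 1$ the maximizing pair is unique. The vector $q$ is unique by Lemma 3, and $R/\rho$ is the orthogonal polar factor of the invertible operator $C_p^{1/2}C_q^{1/2}$ on $E_0$. By compactness and the continuity of $U$ in $\lambda$, maximizing matrices $P(q,R)$ converge to $P^*$ as $\lambda\to\rho^2\mathbf 1$. For $\lambda$ close enough they are therefore entrywise positive, and so they are joint laws with PICs $\lambda$.

*Part (d).* For a flat spectrum, $\Lambda=\rho^2\operatorname{tr}C_p$. If $V=B$, then (4) is an equality at the maximizer $q$. This means that, for some orthogonal $O$,
$$\operatorname{tr}(C_p^{1/2}OC_q^{1/2})=\sqrt{\operatorname{tr}C_p\,\operatorname{tr}C_q}.$$
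By the equality case of Cauchy–Schwarz, $C_q$ is proportional to $C_p$. So $q_iq_j/(p_ip_j)$ is the same for all $i\neq j$, and for $m\ge3$ this forces $q=p$. Then $S=\rho I$ on $E_0$, and (6) says that $(1-\rho)p_j$ does not depend on $j$. Hence $p$ is uniform. ∎

## 5. The upper bound in Theorem 2

### 5.1 A maximal inequality

**Lemma 5.** Let $(Z_j)$ be a finite family of nonnegative random variables, and let $Z^*=\max_jZ_j$. Let $\mathcal V\subset L^2$ be a subspace of dimension at most $n$. Let $A$ be the sum of the $n$ largest means $\mathbb EZ_j$ (all of them, if there are fewer than $n$), and let $D=\sum_j\operatorname{dist}_{L^2}(Z_j,\mathcal V)^2$. Then for every $L>0$,
$$\mathbb E\big[Z^*\mathbb 1\{Z^*>L\}\big]\le\big(\sqrt A+\sqrt{D/L}\big)^2.$$

*Proof.* We change the density, using $Z^*$ itself as the weight. On functions restricted to $\Omega=\{Z^*>L\}$, use the inner product
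$$\langle f,g\rangle_*=\mathbb E\big[fg/Z^*;\ \Omega\big].$$
Let $\Pi$ be the orthogonal projection, in this inner product, onto the restriction of $\mathcal V$. Since $0\le Z_j\le Z^*$ and $Z^*>L$ on $\Omega$,
$$\|Z_j\|_*^2\le\mathbb EZ_j,\qquad \sum_j\|(I-\Pi)Z_j\|_*^2\le D/L.$$

Partition $\Omega$ into events $\Omega_j$ on which $Z_j=Z^*$. Put $m_j=\mathbb E[Z^*;\Omega_j]$, and ignore indices with $m_j=0$. The functions $\psi_j=Z^*\mathbb 1_{\Omega_j}/\sqrt{m_j}$ are orthonormal. So the numbers $\alpha_j=\|\Pi\psi_j\|_*^2$ lie in $[0,1]$ and have sum at most $n$. In particular, $\sum_j\alpha_j\mathbb EZ_j\le A$. Now
$$\sqrt{m_j}=\langle Z_j,\psi_j\rangle_*=\langle Z_j,\Pi\psi_j\rangle_*+\langle(I-\Pi)Z_j,\psi_j\rangle_*\le\sqrt{\alpha_j\mathbb EZ_j}+\|(I-\Pi)Z_j\|_*.$$
Taking the $\ell^2$ norm over $j$ proves the lemma. ∎

### 5.2 Application to the posterior

Suppose $\lambda_k(X;Y)\le\lambda_k$ for all $k$, and let $W_j=\Pr(X=j\mid Y)$. The singular value decomposition gives
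$$W_j=p_j+\sqrt{p_j}\sum_k\sqrt{\lambda_k(X;Y)}\;o_{jk}\,\xi_k(Y).$$
The sum runs over the nonzero PICs. The $\xi_k$ are orthonormal with mean zero, and the matrix $(o_{jk})$ has orthonormal columns.

Let $\mathcal V_r$ be the span of the constants and the $\xi_k$ with $k\le r$. The matrix $(o_{jk}^2)$ is doubly substochastic. So for nonnegative nonincreasing weights $w_j$, the rearrangement inequality gives
$$\sum_{j\ge r+2}w_j\operatorname{dist}(W_j,\mathcal V_r)^2\le\sum_{j\ge r+2}\ \sum_{k\ge r+1}w_jp_j\lambda_k\,o_{jk}^2\le\sum_{j\ge r+2}w_jp_j\lambda_{j-1}.\tag{12}$$

Fix $t>0$. Write $G=G(t)$, $t_j=t+p_2-p_j$, $L=p_2+t/2$ and $W'=\max_{j\ge2}W_j$. Then
$$P_c(X|Y)-p_1=\mathbb E(W'-W_1)^+\le\mathbb E(W'-L)^++\mathbb E(L-W_1)^+.\tag{13}$$

**The first term is at most $5G$.** The ratios $\lambda_{j-1}/t_j$ are nonincreasing in $j$. So those that are at least $1$ have indices $2,\dots,r+1$ for some $r\ge0$. Thus $G=G_1+G_2$, where
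$$G_1=\sum_{j=2}^{r+1}p_j,\qquad G_2=\sum_{j\ge r+2}\frac{p_j\lambda_{j-1}}{t_j}.$$

Suppose $r=0$. We use $(x-d)^+\le x^2/(4d)$ for $d>0$, the bound $L-p_j\ge t_j/2$, and (12) with $w_j=1/t_j$. These give
$$\mathbb E(W'-L)^+\le\sum_{j\ge2}\mathbb E(W_j-L)^+\le\sum_{j\ge2}\frac{\operatorname{Var}W_j}{2t_j}\le\frac G2.$$

Suppose $r\ge1$. The indices $2,\dots,r+1$ contribute at most $\sum_{j=2}^{r+1}\mathbb EW_j=G_1$. Apply Lemma 5 to the remaining $W_j$, if there are any, with $\mathcal V=\mathcal V_r$. We have $A\le(r+1)p_{r+2}\le2G_1$. By (12) with $w_j=1$, and since $t_j\le2L$, we also have $D/L\le2G_2$. Hence
$$\mathbb E(W'-L)^+\le G_1+\big(\sqrt{2G_1}+\sqrt{2G_2}\big)^2\le5G.$$

**The second term is at most $(t-\Delta)^++4G+4\eta t$.** Let $\ell=\min\{p_2+t/2,\ p_1-t/2\}$. Then $L-\ell=(t-\Delta)^+$, so it suffices to bound $\mathbb E(\ell-W_1)^+$. This vanishes if $\ell\le0$, so assume $\ell>0$. For $0\le w\le\ell$,
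$$\ell-w\le\frac{\ell\,(p_1-w)}{p_1}\le\frac{\ell\,(p_1-w)^2}{p_1(p_1-\ell)}.$$
Since $W_1\ge0$ and $\operatorname{Var}W_1\le\lambda_1p_1(1-p_1)$, it follows that
$$\mathbb E(\ell-W_1)^+\le\ell\min\Big\{1,\frac{\lambda_1(1-p_1)}{p_1-\ell}\Big\}.\tag{14}$$

If $\ell\le2p_2$, we use $p_1-\ell\ge t/2$. The right side of (14) is then at most $2p_2\min\{1,2\lambda_1/t\}\le4G$.

If $\ell>2p_2$, then $\ell\le p_2+t/2$ gives $\ell<t$, and $\ell\le(p_1+p_2)/2$ gives $\ell<2p_1/3$. With $x=\lambda_1(1-p_1)/p_1$, the right side of (14) is at most
$$t\min\{1,3x\}\le\frac{4tx}{1+x}=4\eta t.$$

Substituting both bounds into (13) gives, for every $t>0$,
$$P_c(X|Y)-p_1\le(t-\Delta)^++4\eta t+9G(t).$$
Hence $V-p_1\le9\Psi$. ∎

## 6. The lower bound in Theorem 2

If $\lambda_1=0$, then $\Psi=0$ and there is nothing to prove. Otherwise, by the intermediate value theorem, there is $t>0$ with
$$\eta t+(t-\Delta)^+=G(t)=:G>0.$$
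Then $\Psi\le2G$, so it suffices to construct an admissible channel with advantage at least $G/16$.

For $j\ge2$, put $t_j=t+p_2-p_j$ and $g_j=p_j\min\{1,\lambda_{j-1}/t_j\}$. Then
$$\sum_{j\ge2}g_j=G,\qquad g_j\le p_j,\qquad \frac{g_jt}{p_j}\le\frac{g_jt_j}{p_j}\le\lambda_{j-1}.\tag{15}$$

**The channels.** Choose $a\in[0,1]^m$ and a probability vector $\pi$ such that $\pi_x>0$ whenever $a_x>0$. Given $X$, output $Y=X$ with probability $a_X$. Otherwise output an independent sample from $\pi$. Let $\omega=\sum_xp_x(1-a_x)$ be the probability of resampling, which will be positive.

Consider functions $f$ that vanish off the support of $\pi$ and satisfy $\sum_y\pi_yf(y)=0$. They represent all functions of $Y$ modulo constants. With $\|f\|_\pi^2=\sum_y\pi_yf(y)^2$, we have
$$\mathbb E[f(Y)\mid X]=a_Xf(X),\qquad \operatorname{Var}f(Y)\ge\omega\|f\|_\pi^2.$$
The inequality follows by conditioning on whether resampling occurred. By the Courant–Fischer theorem, $\lambda_k(X;Y)\le\lambda_k$ holds if
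$$\operatorname{Var}\big(a_Xf(X)\big)\le\lambda_k\,\omega\|f\|_\pi^2\tag{16}$$
for all such $f$ satisfying some fixed set of $k-1$ linear constraints.

By the choice of $t$, one of the following two cases occurs.

**Case 1: $t-\Delta\ge G/2$.** Here $t_j\ge G/2+p_1-p_j$. Set $a_1=0$, and for $j\ge2$ set
$$a_j=\frac{g_j}{3p_j},\qquad \pi_j=\frac{g_j}{6t_j}.$$
These $\pi_j$ sum to at most $1/3$, and we give the remaining mass to $\pi_1$.

We have $\omega\ge2/3$, so (15) gives $p_ja_j^2\le\lambda_{j-1}\omega\pi_j$. Therefore
$$\operatorname{Var}(a_Xf(X))\le\omega\sum_{j\ge2}\lambda_{j-1}\pi_jf(j)^2.$$
So (16) holds under the constraints $f(j)=0$ for $2\le j\le k$, and the channel is admissible.

Since $p_ja_j+p_1-p_j\le t_j$, the advantage is at least
$$\Pr(Y=X)-p_1=\sum_{j\ge2}\big[p_ja_j-\pi_j(p_ja_j+p_1-p_j)\big]\ge\sum_{j\ge2}\Big(\frac{g_j}3-\frac{g_j}6\Big)=\frac G6.$$

**Case 2: $\eta t\ge G/2$.** Choose $J=\{2\}$ or $J=\{3,\dots,m\}$ so that $\sum_{j\in J}g_j\ge G/2$. Set $a_1=1$, and for $j\in J$ set
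$$a_j=\frac{g_j}{8p_j},\qquad \pi_j=\frac{g_j}{12\,t(1-p_1)}.$$
For the other $j\ge2$, set $a_j=\pi_j=0$. Give the remaining mass to $\pi_1$. This is possible because
$$1-\pi_1\le\frac{\eta}{6(1-p_1)}\le\frac16\min\Big\{1,\frac{\lambda_1}{p_1}\Big\}.\tag{17}$$

We have $\omega\ge\frac78(1-p_1)$, so (15) gives
$$p_ja_j^2\le\tfrac3{14}\lambda_{j-1}\omega\pi_j\qquad(j\ge2).\tag{18}$$
Since $f$ has $\pi$-mean zero, Cauchy–Schwarz gives $f(1)^2\le\frac{1-\pi_1}{\pi_1}\|f\|_\pi^2$. With (17), this yields
$$\operatorname{Var}\big(f(1)\mathbb 1\{X=1\}\big)=p_1(1-p_1)f(1)^2\le\tfrac15\lambda_1(1-p_1)\|f\|_\pi^2\le\tfrac8{35}\lambda_1\omega\|f\|_\pi^2.$$
Splitting $a_Xf(X)$ into its parts on $\{X=1\}$ and $\{X\ne1\}$, we obtain
$$\operatorname{Var}(a_Xf(X))\le2\big(\tfrac8{35}+\tfrac3{14}\big)\lambda_1\omega\|f\|_\pi^2=\tfrac{31}{35}\lambda_1\omega\|f\|_\pi^2.$$
This proves (16) for $k=1$.

Now let $k\ge2$. If $J=\{2\}$, then $Y$ is binary and $\lambda_k(X;Y)=0$. If $J=\{3,\dots,m\}$, impose the $k-1$ constraints $f(1)=0$ and $f(j)=0$ for $3\le j\le k$. Since $a_2=0$, inequality (16) follows from (18). So the channel is admissible.

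Finally,
$$\Pr(Y=X)\ge p_1+\sum_{j\in J}p_ja_j\ge p_1+\frac G{16}.$$

In both cases $V-p_1\ge G/16\ge\Psi/32$. This completes the proof of Theorem 2. ∎

## 7. Consequences and comparison

**Guessing functions of $X$.** The right side of (2) is convex in $\rho$. It equals $p_1$ at $\rho=0$ and $1$ at $\rho=1$. Hence
$$P_e(X|Y)\ge\big(1-\rho_m(X;Y)\big)(1-p_1).$$
By data processing, the advantage in guessing any $M$-valued function of $X$ is at most $\rho_m(1-1/M)$. This improves the bound $\rho_m\sqrt{1-1/M}$ of [1, Theorem 9]. It is attained by the $M$-ary symmetric channel with uniform input.

**Uniform priors.** Here $\Delta=0$, $0\le\eta\le1$ and $mG(t)=\min_r\{r+t^{-1}\sum_{k>r}\lambda_k\}$. Theorem 2 therefore gives, with universal constants,
$$mV(p,\lambda)-1\ \asymp\ \min_{0\le r\le m-1}\Big\{r+\sqrt{m\textstyle\sum_{k>r}\lambda_k}\Big\}.$$
The bound (1) corresponds to the single term $r=0$.

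**Example 1 (low rank).** Let $\lambda$ consist of $r$ ones followed by zeros. Lemma 5 with $\mathcal V=\mathcal V_r$, $D=0$ and $L\downarrow0$ gives $V\le p_1+\dots+p_{r+1}$. Equality is attained by $Y=\min\{X,r+1\}$.

For uniform $p$ and $r=1$, the maximum defining $U$ is attained at $q=(\frac12,\frac12,0,\dots,0)$, and
$$V-p_1=\frac1m,\qquad U-p_1=\frac1{\sqrt{2m}},\qquad B-p_1=\frac{\sqrt{m-1}}m.$$
So (1) overestimates the advantage by the factor $\sqrt{m-1}$. The example also shows that the equality $V=U$ of Theorem 1(c) does not extend to all spectra.

**Example 2 (flat spectrum).** Let $p=(2,2,1,\dots,1)/(m+2)$ and $\lambda=m^{-3}\mathbf 1$. Taking $q=(\frac12,\frac12,0,\dots,0)$ in (5) gives $B-p_1\ge\frac12m^{-3/2}$. Taking $t=m^{-2}$ gives $\Psi\le5m^{-2}$, and hence $V-p_1\le45m^{-2}$. So even under a maximal correlation constraint alone, the exact formula (2) can improve the advantage bound in (1) by a factor of order $\sqrt m$.
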